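# How accurate must the index be? Sharp rates and a computational threshold for single-index regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lanteri, Maggioni and Vigogna showed that a root-$n$ index estimate yields the one-dimensional minimax regression rate, up to logarithms, for links of Hölder smoothness $s\in[1/2,2]$. We show that index accuracy $n^{-1/(2s+1)}$ suffices for every $s>0$, with no logarithmic loss and only a moment condition on the design. For $s>1$, a regular design and a non-flat link, constant accuracy suffices: we obtain squared error $O(n^{-2s/(2s+1)}+d/n)$ in time $\tilde O(nd)$. Under a standard lattice assumption our exponents are optimal among polynomial-time algorithms. In particular, the restriction $s\ge 1/2$ in the original theorem is a computational barrier.

## 1. Setting and previous results

We observe $n$ independent copies of $(X,Y)\in\mathbb R^d\times\mathbb R$, $d\ge2$, where
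$$Y=F(X)+\zeta,\qquad F(x)=f(\langle v,x\rangle),\qquad |v|=1,\qquad \mathbb E[e^{t\zeta}\mid X]\le e^{t^2/2}.$$
Fix an integer $S$, let $0<s\le S$, and put $k=\lceil s\rceil-1$. The link $f$ lies in the Hölder ball $\mathcal C^s$, defined by
$$\|f^{(j)}\|_\infty\le1\quad(0\le j\le k),\qquad |f^{(k)}(t)-f^{(k)}(t')|\le|t-t'|^{s-k}.$$
Other known bounds on the link and the noise are handled by rescaling $Y$. We write $\|\cdot\|$ for the $L^2(P_X)$ norm, and
$$r_n=n^{-2s/(2s+1)}$$
for the one-dimensional minimax rate.

A *pilot* is a unit vector $u_0$ independent of the sample, and we condition on it. Its error is $\delta=\min_\pm|u_0\pm v|$. Replacing $(f,v)$ by $(f(-\cdot),-v)$ if necessary, we take $\delta=|u_0-v|$.

The best previous results known to me are the following.

* **Plug-in regression.** The main theorem of Lanteri, Maggioni and Vigogna [1, Theorem 2] gives squared error $\operatorname{poly}(d)(\log n)^{s+2s/(2s+1)}r_n$ for $s\in[1/2,2]$. It needs a root-$n$ pilot, a sub-Gaussian design that is spherical or satisfies density bounds, and a further variance condition when $s>1$. The authors remark that optimality seems impossible for $s<1/2$. Klock, Lanteri and Vigogna [2] cover all $s$ and all sub-Gaussian designs. Ignoring logarithms and the dependence on $d$, their expected squared error is $r_n+\delta^{2\min(s,1)}$. Ma and Cai [3] plug in a maximum rank correlation estimate of accuracy $\tilde O(\sqrt{d/n})$, assuming rank-monotone responses.
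* **Iterative refinement.** Hristache, Juditsky and Spokoiny [4] refine the index for $C^2$ links in fixed dimension. Wu and Maggioni [5] treat a more general manifold model with $s=2$. For one index they reach $\operatorname{poly}(d,\log n)\,n^{-4/5}$ from a coarse initial estimate, in time quadratic in $n$.
* **Exhaustive search.** The rate $r_n$, plus a term of order $d\log n/n$, is attainable for all $s$ by procedures that search exponentially many directions [6, 7].

## 2. New results

Assume throughout that
$$\sup_{|a|=1}\mathbb E|\langle a,X\rangle|^{6S}\le R.\tag{M}$$
Running times count arithmetic operations, and $\tilde O$ hides powers of $\log(nd+\max_i|Y_i|)$.

**Theorem 1 (general designs).** There is an estimator, using only the data, $u_0$ and $S$, such that for every $z\ge1$, with probability at least $1-e^{-z}$,
$$\|\hat F-F\|^2\le C\min\Big\{r_n+\delta^{2\min(s,1)},\ \ d^{s}\big(r_n+\delta^{2s}\big)\Big\}+\frac{Cz}{n}.$$
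Here $C=C(S,R)$. The running time is $\tilde O(nd^{\max(1,2S-2)})$.

The first bound in the minimum already improves [1, Theorem 2]. It removes the sphericity, density and variance conditions and the logarithmic losses, and it is dimension-free and adaptive to $s$. The second bound improves the pilot term of [2] from $\delta^2$ to $\delta^{2s}$ when $s>1$. For $s=2$, pilot accuracy $n^{-1/5}$ suffices, against $n^{-1/2}$ in [1] and $n^{-2/5}$ in [2].

To remove the factor $d^s$ we use a regularity condition.

**Condition (G).** There is $\kappa\ge1$ such that, for all orthogonal unit vectors $u,a$ and $T=\langle u,X\rangle$:

* (G1) $\mathbb E[\exp(\langle a,X\rangle^2/\kappa)\mid T]\le2$.
* (G2) $\operatorname{Var}(\langle a,X\rangle\mid T)\ge1/\kappa$.
* (G3) $T$ has a density $\pi_u$ with $\pi_u(t')\le\kappa\pi_u(t)$ whenever $|t-t'|\le2/(1+|t|)$.

This holds, with $\kappa$ independent of $d$, for a standard Gaussian plus any independent vector of bounded norm. It is preserved when the density is multiplied by any function bounded above and below by positive constants. It therefore requires neither symmetry nor linear conditional means.

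**Theorem 2 (sharp dependence on dimension).** Assume (G) and $s>1$, and let $A=\|f'(\langle v,X\rangle)\|$. There is an estimator, using only the data, $u_0$, $S$ and $\kappa$ and running in time $\tilde O(nd)$, such that for every $z\ge 1$, with probability at least $1-e^{-z}$,
$$\|\hat F-F\|^2\le C\Big(r_n+\min\{\delta^2,d/n\}+\frac zn+\delta^{2s}\,\mathbf 1\{\delta^{s-1}>cA\}\Big).$$
The constants $c,C>0$ depend only on $S,R,\kappa$.

Thus any pilot within distance $(cA)^{1/(s-1)}$ of $v$, even an inconsistent one, gives the minimax rate $r_n+d/n$. The link need not be monotone.

Theorems 1 and 2 are unconditional. The computational lower bounds use the continuous learning with errors assumption.

**Assumption (CLWE).** Fix any integer $K\ge1$. Let $\omega$ be uniform on the sphere of radius $6\sqrt r$ in $\mathbb R^r$. Let $x_i\sim N(0,I_r)$ and $\xi_i\sim N(0,1)$ be independent. No algorithm running in time $\operatorname{poly}(r)$ distinguishes, with constant advantage for all large $r$, the samples
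$$(x_i,\Phi_i),\qquad \Phi_i=\langle\omega,x_i\rangle+r^{-K}\xi_i \bmod 2\pi,$$
from samples in which the $\Phi_i$ are independent and uniform.

After rescaling, this is the problem of Bruna, Regev, Song and Tang [8]. By their Corollary 3.2, a distinguisher would give polynomial-time quantum algorithms approximating the worst-case lattice problems GapSVP and SIVP within polynomial factors. As in [8], we compute with real numbers.

In the next two statements, $X\sim N(0,I_d)$, the noise $\zeta\sim N(0,1)$ is independent of $X$, and $d=\lceil n^\gamma\rceil$ with $0<\gamma<1$ fixed. An algorithm *achieves error* $e_n$ on a class if, for all large $n$ and every instance, $\|\hat F-F\|^2\le e_n$ with probability at least $2/3$. Polynomial time covers both training and evaluation of $\hat F$. With $G\sim N(0,1)$, let
$$\mathcal F_n^s=\{f\in\mathcal C^s:\ \mathbb E[Gf(G)]\ge1/(10\log n)\}.$$
On this class the direction of $\sum_iY_iX_i$ is already a good pilot.

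**Theorem 3 (hardness).** Assume CLWE and fix $\varepsilon>0$.

1. Let $s,b>0$. No polynomial-time algorithm, given a pilot of error at most $\delta=n^{-b}$, achieves error $n^{-\varepsilon}\delta^{2s}$ on $\mathcal C^s$.
2. Let $s<1$. No polynomial-time algorithm achieves error $n^{-\varepsilon}(d/n)^s$ on $\mathcal F^s_n$. The same holds for the almost linear links $\ell t+g(t)$, where $\ell\in[1,2]$, $g\in\mathcal C^s$ and $\|g\|_\infty\le(d/n)^{s/2}$.

The *optimal exponent* is the supremum of those $E$ for which error $n^{-E}$ can be achieved.

**Corollary 4.** Assume CLWE and let $s>0$.

1. On $\mathcal C^s$, with a pilot of error at most $n^{-b}$, the optimal polynomial-time exponent is
$$\min\Big\{\frac{2s}{2s+1},\ 2sb,\ \max(2b,1-\gamma)\Big\}.$$
2. On $\mathcal F^s_n$, with no pilot, the optimal polynomial-time exponent is
$$\min\Big\{\frac{2s}{2s+1},\ (1-\gamma)\min(s,1)\Big\}.$$
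With unlimited computation it is $\min\{\frac{2s}{2s+1},1-\gamma\}$.

Since $\gamma$ may be arbitrarily small, under CLWE a guarantee $\operatorname{poly}(d,\log n)\,r_n$ on $\mathcal C^s$ is possible in polynomial time **if and only if $b\ge1/(2s+1)$**. For root-$n$ pilots this is exactly $s\ge1/2$, which confirms the remark in [1] for all efficient estimators. The hardness results need growing $d$, and they match the upper bounds up to factors $n^\varepsilon$.

**Credit for ideas.** Fitting in slabs around an estimated index goes back to [4], and alternating link and index updates are classical (see [9]). Bandwidths that grow in the tails appear in [10]. Theorem 3(1) is a localized version of the periodic-neuron reduction of Song, Zadik and Bruna [11]. Theorem 3(2) adds a Gaussian conditioning argument, in the spirit of [12], to simulate a linear trend along the unknown index.

## 3. Tools

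In Sections 3–5, the constants in $\lesssim$ depend only on $S,R$ and, under (G), on $\kappa$. We write $P_m$ for an average over $m$ observations. A failure probability $Ce^{-z}$ is sufficient, since shifting $z$ only changes constants.

Final predictors are clipped to $[-1,1]$. This does not increase their error and bounds it by $2$, so we may assume $n$ is large. The next two lemmas are standard.

**Lemma 5.** Let $\mathcal G$ be a compact convex subset of an $N$-dimensional space of functions, uniformly bounded by a constant. Let $g^\circ$ minimize $\|g-F\|$ over $\mathcal G$, and let $\hat g$ minimize $P_m(Y-g)^2$ over $\mathcal G$ to within $1/m$. With probability at least $1-e^{-z}$,
$$\|\hat g-g^\circ\|^2\lesssim(N+z)/m.$$

*Proof.* Put $\hat D=\hat g-g^\circ$ and $\ell_D=D^2/2-2(F-g^\circ)D$. Condition on the design. By a net argument, the projection of the noise vector onto the space of evaluations has squared norm $\lesssim N+z$, with probability $1-e^{-z}$. Then $2P_m\zeta\hat D\le P_m\hat D^2/2+C(N+z)/m$, and near-minimality gives
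$$P_m\ell_{\hat D}\le C(N+z)/m.$$
Convexity of $\mathcal G$ gives $\mathbb E\ell_D\ge\|D\|^2/2$ for all $D\in\mathcal G-g^\circ$.

The Rademacher average of an $N$-dimensional $L^2$ ball of radius $t$ is at most $t\sqrt{N/m}$. Also $\ell_D$ is a uniformly Lipschitz function of $D$ that vanishes at $0$. Symmetrization, contraction and Bousquet's inequality [13, Chapters 11–12] therefore give, with probability $1-e^{-z}$,
$$\sup_{D\in\mathcal G-g^\circ,\ \|D\|\le t}(\mathbb E-P_m)\ell_D\lesssim t\sqrt{(N+z)/m}+z/m.$$
If $\|\hat D\|>t$, take $D=t\hat D/\|\hat D\|$. Convexity of $\ell$ gives $P_m\ell_D\le C(N+z)/m$. Hence $t^2\lesssim t\sqrt{(N+z)/m}+(N+z)/m$, which is false when $t$ is a large multiple of $\sqrt{(N+z)/m}$. ∎

**Lemma 6.** Let $\hat g$ minimize $P_m(Y-g)^2$ over a fixed finite set $\mathcal G$ of functions bounded by $1$. With probability at least $1-e^{-z}$,
$$\|\hat g-F\|^2\le3\min_{g\in\mathcal G}\|g-F\|^2+C(\log|\mathcal G|+z)/m.$$

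*Proof.* The variable $W=(Y-g)^2-(Y-F)^2=(F-g)^2+2\zeta(F-g)$ has mean $\|F-g\|^2$. It satisfies $\mathbb E|W|^j\le j!\,C^j\|F-g\|^2$ for $j\ge2$. Bernstein's inequality and a union bound give $|P_mW-\mathbb EW|\le\frac12\mathbb EW+C(\log|\mathcal G|+z)/m$ for all $g$. Compare $\hat g$ with the best $g$. ∎

**Cells.** Given $h\in(0,1]$, set $b_0=0$ and $b_{i+1}=b_i+h(1+b_i)^2$, continuing as long as $h(1+b_i)^3\le1$. The *cells* are the intervals $[b_i,b_{i+1})$ and $[-b_{i+1},-b_i)$.

Since $1+b_{i+1}\le2(1+b_i)$, we have $(1+b_i)^{-1}-(1+b_{i+1})^{-1}\ge h/2$. So there are at most $4/h$ cells. For $t$ in a cell $I$,
$$h\le|I|\le\min\{1,\ h(1+|t|)^2,\ 2/(1+|t|)\}.\tag{1}$$
Every uncovered $t$ has $h(1+|t|)^3>1$. By (M), for any unit $u$ and $T=\langle u,X\rangle$,
$$\mathbb P(T\text{ is uncovered})\lesssim h^{2s}.\tag{2}$$
Let $t_I$ be the left endpoint of $I$, and put $y_I(x)=(\langle u,x\rangle-t_I)/|I|$.

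**Two function classes.** Functions in both classes vanish where $\langle u,x\rangle$ is uncovered.

* The *plug-in class* $\mathcal P(u,h,k)$ consists of the functions that, on each slab $\{\langle u,x\rangle\in I\}$, are polynomials of degree at most $k$ in $y_I$ with coefficient vector of norm at most $B$. We take $B=3$ for Theorem 1 and a larger constant for Theorem 2.
* The *lifted class* $\mathcal L(u,h,k)$ consists of the functions that, on each slab, have the form
$$\mathbf 1\{|x|\le1/h\}\sum_{j=0}^k\big\langle c_{I,j},\,(y_I(x),hx)^{\otimes j}\big\rangle,\qquad\sum_j|c_{I,j}|^2\le9.$$
Here $c_{I,j}$ is a tensor of order $j$ over $\mathbb R^{d+1}$, with the Euclidean norm.

Both classes are compact, convex and bounded by constants. Their dimensions are $\lesssim1/h$ and $\lesssim d^k/h$.

Least squares over either class splits into one ball-constrained problem per cell. Each is solved to the required accuracy by bisection on a ridge parameter. With $n_I$ observations and $D$ features, one ridge solve costs $O(n_ID^2)$, using the dual form if $n_I<D$. For $h\ge1/n$, the total cost is $\tilde O(nd)$ for $\mathcal P$ and $\tilde O(nd+nd^{2k})$ for $\mathcal L$.

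## 4. Proof of Theorem 1

On half of the sample, fit least squares over $\mathcal P(u_0,h,k)$ and $\mathcal L(u_0,h,k)$ for all $k<S$ and all dyadic $h\in[1/n,1]$. Clip the fits and select one by least squares on the other half.

There are $O(\log n)$ candidates, so the remainder in Lemma 6 is $\lesssim r_n+z/n$. It suffices to exhibit one candidate for each bound. Take $k=\lceil s\rceil-1$ and $T=\langle u_0,X\rangle$.

*First bound.* The piecewise Taylor polynomial $p$ of $f$ at the points $t_I$ belongs to $\mathcal P(u_0,h,k)$. By (1), (2) and (M), $\|f(T)-p\|\lesssim h^s$. Also
$$|F(X)-f(T)|\le|\langle v-u_0,X\rangle|^{\min(s,1)}.$$
Lemma 5 gives squared error $\lesssim h^{2s}+\delta^{2\min(s,1)}+(1/h+z)/n$. Take $h\asymp n^{-1/(2s+1)}$.

*Second bound.* We may assume $\delta\le1$. Let $h$ be the smallest dyadic number at least $\max(\delta,n^{-1/(2s+1)})$. On the slab over $I$,
$$\langle v,x\rangle=t_I+\big\langle \beta_I,(y_I(x),hx)\big\rangle,\qquad \beta_I=\big(|I|,(v-u_0)/h\big),\qquad|\beta_I|^2\le2.$$
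Choose $c_{I,j}=f^{(j)}(t_I)\beta_I^{\otimes j}/j!$. Then $\sum_j|c_{I,j}|^2\le\sum_j2^j/(j!)^2<9$, so this defines some $g\in\mathcal L(u_0,h,k)$.

When $T$ is covered and $|X|\le1/h$, Taylor's theorem and (1) give
$$|F(X)-g(X)|\le\big(h(1+|T|)^2+|\langle v-u_0,X\rangle|\big)^s.$$
The right side has $L^2$ norm $\lesssim h^s$. Elsewhere $|F-g|\le1$. The probability of that region is bounded by (2) and by
$$\mathbb P(|X|>1/h)\le h^{2s}\mathbb E|X|^{2s}\lesssim d^sh^{2s}.$$
Lemma 5 now gives squared error
$$\lesssim d^sh^{2s}+(d^k/h+z)/n\lesssim d^s(r_n+\delta^{2s})+z/n.\qquad∎$$

## 5. Proof of Theorem 2

The idea is that when the index error is a small fraction of the bandwidth, the error of linearizing in the index is a small fraction of the linear term, up to the bias $h^s$. A gradient step then contracts the index error, which allows the bandwidth to shrink.

### 5.1 One round

Fix a unit vector $u$, a bandwidth $h\le1$ and $k=\lceil s\rceil-1\ge1$. Put $T=\langle u,X\rangle$. Let $V$ be the space of piecewise polynomials in $T$ of degree at most $k$ that vanish off the cells. Let $\Pi$ be the $L^2(P_X)$ projection onto $V$. Derivatives of elements of $V$ are taken cell by cell.

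By (G3) and (1), the density of $T$ varies by at most a factor $\kappa$ on each cell. Equivalence of norms for polynomials on $[0,1]$ then gives
$$\|g'\|\lesssim\|g\|/h\qquad(g\in V).\tag{3}$$
Since $\mathbb E[(\Pi F)^2\mid T\in I]\le1$, it also bounds the coefficient vector of $\Pi F$ on each cell by a constant $B=B(S,\kappa)\ge3$. We use this $B$, so that $\Pi F\in\mathcal P(u,h,k)$.

A *round* uses two fresh batches of size $m$.

1. On the first batch, compute the least squares fit $\hat g\in\mathcal P(u,h,k)$. Let $\psi$ be $\hat g'$ clipped to $[-3,3]$.
2. On the second batch, compute
$$\Gamma=P_m\big[(Y-\hat g)\,\psi\,(X-Tu)\big],\qquad \hat w=\frac{\Gamma}{2\kappa P_m\psi^2},\qquad u^+=\frac{u+\hat w}{|u+\hat w|}.$$
Set $\hat w=0$ if the denominator vanishes.

Let $c_0=1/(16\kappa^2)$.

**Lemma 7.** There are constants $\eta\in(0,1/2)$ and $C_0$ such that the following holds whenever $\Delta:=|u-v|\le\eta h$.

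(a) With probability at least $1-e^{-z}$,
$$\|\hat g-F\|\lesssim A\Delta+h^s+\sqrt{(1/h+z)/m}.$$

(b) Suppose also that $h^{s-1}\le\eta A$ and $(1/h+d+z)/m\le h^{2s}$. With probability at least $1-3e^{-z}$,
$$|u^+-v|\le(1-2c_0)\Delta+C_0h^s/A.$$

*Proof.* The implicit constants below do not depend on $\eta$, which is chosen small at the end.

**Linearization.** Let $\alpha=\langle u,v\rangle=1-\Delta^2/2$, $w=v/\alpha-u$ and $Z=\langle w,X\rangle$. Then $w\perp u$ and $|w|\le\Delta/\alpha\le(1+\eta)\Delta$. Moreover $F=f_\alpha(T+Z)$, where $f_\alpha(t)=f(\alpha t)\in\mathcal C^s$. By (G1), for any function $\varphi$ and $j\le S$,
$$\|\varphi(T)Z^j\|\lesssim\Delta^j\|\varphi(T)\|.\tag{4}$$

Let $p\in V$ be the piecewise Taylor polynomial of $f_\alpha$ at the points $t_I$. Note that $|p'|\le3$. For $T\in I$,
$$\Big|F-\sum_{j=0}^k\frac{p^{(j)}(T)Z^j}{j!}\Big|\le(|I|+|Z|)^s,$$
$$\Big|f_\alpha'(T+Z)-\sum_{j=1}^k\frac{p^{(j)}(T)Z^{j-1}}{(j-1)!}\Big|\le(|I|+|Z|)^{s-1}.$$
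By (3), $\|p^{(j)}\|\lesssim h^{1-j}\|p'\|$. Also $\|f'_\alpha(T+Z)\|=\alpha A$. Using (1), (2), (4) and $\Delta/h\le\eta$, we get
$$\|F-p-p'Z\|\lesssim\eta\Delta\|p'\|+h^s,\qquad\big|\alpha A-\|p'\|\big|\lesssim\eta\|p'\|+h^{s-1}.\tag{5}$$

For small $\eta$ this gives $\|p'\|\lesssim A+h^{s-1}$, and hence
$$\|F-\Pi F\|\le\|F-p\|\lesssim A\Delta+h^s.$$
Lemma 5 gives $\|\hat g-\Pi F\|\lesssim\sqrt{(1/h+z)/m}$. This proves (a).

**The estimated derivative.** Assume the hypotheses of (b), and condition on a first batch for which the last bound holds. Then $\|\hat g-\Pi F\|\lesssim h^s$ and $\|\hat g-p\|\lesssim A\Delta+h^s$. By (3),
$$\|\psi-p'\|\le\|\hat g'-p'\|\lesssim A\Delta/h+h^{s-1}\le2\eta A.$$
Combining this with (4) and (5), for small $\eta$,
$$A/3\le\|\psi\|\le3A,\qquad\|F-p-\psi Z\|\lesssim\eta A\Delta+h^s.$$
Since $(\mathrm{Id}-\Pi)p=0$, it follows that
$$F-\hat g=(\mathrm{Id}-\Pi)(\psi Z)+\mathcal E,\qquad\|\mathcal E\|\lesssim\eta A\Delta+h^s.\tag{6}$$

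**The mean gradient.** Define a symmetric operator $M$ on $u^\perp$ by
$$\langle a,Ma\rangle=\|(\mathrm{Id}-\Pi)(\psi\langle a,X\rangle)\|^2.$$
Both $\psi$ and all elements of $V$ are functions of $T$. So this quantity lies between $\mathbb E[\psi^2\operatorname{Var}(\langle a,X\rangle\mid T)]$ and $\mathbb E[\psi^2\langle a,X\rangle^2]$. By (G2) and (G1), the spectrum of $M$ lies in $[\|\psi\|^2/\kappa,\ \kappa\|\psi\|^2]$. By (6) and Cauchy–Schwarz,
$$|\mathbb E\Gamma-Mw|\lesssim A(\eta A\Delta+h^s).$$

**Concentration.** For a unit vector $a\perp u$, let $U=(Y-\hat g)\psi\langle a,X\rangle$. The noise condition, (G1) and $|\psi|\le3$ give $\mathbb E|U|^j\le j!\,C^j\|\psi\|^2$ for $j\ge2$. Apply Bernstein's inequality on a $1/2$-net of the unit sphere of $u^\perp$. With probability $1-e^{-z}$,
$$|\Gamma-\mathbb E\Gamma|\lesssim A\sqrt{(d+z)/m}+(d+z)/m\le Ah^s+h^{2s}\le2Ah^s.$$
Moreover $m\|\psi\|^2\ge mh^{2s}/(9\eta^2)\ge z/(9\eta^2)$. For small $\eta$, Chernoff's bound gives $P_m\psi^2\in[\frac12\|\psi\|^2,2\|\psi\|^2]$ with probability $1-e^{-z}$.

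**Contraction.** On these events, $M/(2\kappa P_m\psi^2)$ has spectrum in $[4c_0,1]$. Therefore, for small $\eta$,
$$|\hat w-w|\le(1-4c_0)(1+\eta)\Delta+C(\eta\Delta+h^s/A)\le(1-2c_0)\Delta+C_0h^s/A.$$
The vectors $u+\hat w$ and $u+w$ have norm at least $1$, and their projections onto the unit ball are $u^+$ and $v$. This projection is $1$-Lipschitz, so $|u^+-v|\le|\hat w-w|$. ∎

### 5.2 The estimator

Let $\theta=(1-c_0)^{1/S}$, and use the grid of bandwidths $h_j=\theta^j\in[1/n,1]$.

For every $k<S$ and every pair of grid indices $j_0\le J$, run a *chain*. It starts at $u_0$ and performs rounds with bandwidths $h_{j_0},\dots,h_J$ and batch sizes
$$m_j=\big\lfloor n/(8(J-j+1)^2)\big\rfloor.$$
Since $2\sum_jm_j\le\pi^2n/24$, each chain fits within the first half of the sample.

The candidates are the last fit $\hat g$ of each chain, together with the fits over all $\mathcal P(u_0,h_j,k)$ on the first half. Clip them and select one on the second half. There are $O(\log^2n)$ candidates, so the time is $\tilde O(nd)$. By Lemma 6 it suffices to find one good candidate.

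The plug-in candidates give the bound $r_n+\delta^2+z/n$, as in Section 4. Put $\sigma^2=r_n+(d+z)/n$. It remains to prove the bound $\sigma^2+\delta^{2s}\mathbf 1\{\delta^{s-1}>cA\}$. Define
$$C_1=\max(1,C_0/c_0),\qquad C_2^2=\sup_{i\ge0}16(i+1)^3\theta^{2i},\qquad H=(\eta A/C_1)^{1/(s-1)}<1.$$
We may assume $C_2\sigma^{1/s}\le1$, since otherwise the bound is trivial. Let $h_J$ be the smallest grid point at least $C_2\sigma^{1/s}$. Then $h_J^s\asymp\sigma$ and $1/(nh_J)\le r_n$.

**Case 1: $H\ge h_J$ and $\delta\le\eta H/2$.** Let $h_{j_0}$ be the largest grid point at most $H$, and consider the chain $(j_0,J)$. In round $j$, put $i=J-j$ and use the confidence parameter $z+i$. For large $n$ we have $m_j\ge n/(16(i+1)^2)$, so
$$\frac{1/h_j+d+z+i}{m_j}\le16(i+1)^3\sigma^2\le C_2^2\theta^{-2i}\sigma^2\le h_j^{2s}.$$

Let $\Delta_j$ be the index error at the start of round $j$. We claim that
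$$A\Delta_j\le C_1h_j^s.$$
Initially $A\delta\le\eta AH/2=C_1H^s/2\le C_1h_{j_0}^s$, because $h_{j_0}\ge\theta H$ and $\theta^s\ge1/2$.

Suppose the claim holds at $j$. Since $h_j^{s-1}\le\eta A/C_1$, we have $\Delta_j\le\eta h_j$, and Lemma 7(b) applies. It gives
$$A\Delta_{j+1}\le(1-2c_0)C_1h_j^s+c_0C_1h_j^s=\theta^SC_1h_j^s\le C_1h_{j+1}^s.$$
The failure probabilities sum to at most $3\sum_ie^{-z-i}\le5e^{-z}$. In the last round, Lemma 7(a) gives $\|\hat g-F\|\lesssim h_J^s\lesssim\sigma$.

**Case 2: otherwise.** Then $H\le h_*:=\max(h_J,2\delta/\eta)$, so $A\lesssim h_*^{s-1}$. If $h_*\le1$, apply Lemma 7(a) to the plug-in candidate at the smallest grid point $h\ge h_*$. Its error is $\lesssim A\delta+h^s+\sigma\lesssim h_*^s$. If $h_*>1$, this bound is trivial. So the squared error is $\lesssim\sigma^2+\delta^{2s}$.

If $\delta\le\eta H/2$ in Case 2, then $H<h_J$, so $h_*=h_J$ and the term $\delta^{2s}$ is not needed. Finally, $\delta>\eta H/2$ implies $\delta^{s-1}>cA$ with $c=(\eta/2)^S/C_1$. ∎

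## 6. Proof of Theorem 3

Suppose an algorithm achieves the stated error. We build a CLWE distinguisher in dimension $r$.

Choose an integer $K>\max(s/\varepsilon,1/\gamma)$. Set $n=r^K$, $d=\lceil n^\gamma\rceil$ and $q=d-1$, so that $r<q\le n$ for large $r$. The CLWE noise level is $1/n$. Define a slope $\rho$ and a scale $\tau$ as follows.

* In part 1, $\rho=0$ and $\tau=\delta/(2\sqrt q)$.
* In part 2, $\tau^2=1/(10n)$. Take $\rho=1/(8\log n)$ for $\mathcal F_n^s$, and $\rho=1$ for almost linear links.

Put
$$\lambda=\frac{\tau\sqrt q}{12\sqrt r},\qquad\mu=\frac14\Big(\frac\lambda2\Big)^s,\qquad n'=\lceil n^3/\mu^2\rceil.$$
Then $\mu^2\asymp n^{-s/K}\delta^{2s}$ in part 1, and $\mu^2\asymp n^{-s/K}(d/n)^s$ in part 2. For large $r$, the algorithm therefore achieves error $(\mu/20)^2$.

We use $n+n'=\operatorname{poly}(r)$ samples $(x_i,\Phi_i)$, of which the first $n$ are for training. Steps 1–3 describe the distributions under the CLWE hypothesis.

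**Step 1: make the secret Gaussian.** Draw a chi variable $\chi_q$ with $q$ degrees of freedom, and let $\Lambda=\max(\tau\chi_q/\lambda,\,6\sqrt r)$. Draw $y_i\sim N(0,I_{q-r})$ and a Haar orthogonal matrix $O$. Set
$$X_i'=O(x_i,y_i),\qquad\Psi_i=\Phi_i+\sqrt{\Lambda^2-36r}\;y_{i,1}.$$
Then
$$\Psi_i=\langle w',X_i'\rangle/\lambda+\xi_i/n \bmod 2\pi,\qquad w'=\lambda O\big(\omega,\sqrt{\Lambda^2-36r},0,\dots,0\big).$$
The $X_i'$ are standard Gaussian and independent of $w'$. The law of $w'$ is rotation invariant, and $|w'|=\tau\chi_q$ unless $\chi_q<\sqrt q/2$. At a cost $o(1)$ in total variation, we may thus assume $w'\sim N(0,\tau^2I_q)$.

**Step 2: simulate the linear trend without knowing $w'$.** In part 1, set $w_0=0$ and draw $L\sim N(0,I_n)$.

In part 2, let $\mathbf X$ be the matrix with rows $X_1',\dots,X_n'$. With probability $1-o(1)$ we have $\|\mathbf X\|_{\rm op}^2\le9n$. If this fails, answer "uniform". Otherwise
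$$\Sigma:=(nI+\rho^2\mathbf X^\top\mathbf X)^{-1}\succeq\tau^2I,$$
and we can draw
$$L\sim N\big(0,\ I+\rho^2\mathbf X\mathbf X^\top/n\big),\qquad w_0\sim N\big(\rho\Sigma\mathbf X^\top L,\ \Sigma-\tau^2I\big).$$

In both parts, let $w=w_0+w'$. In part 2, $w'$ is independent of $(\mathbf X,L,w_0)$, so
$$w\mid\mathbf X,L\ \sim\ N(\rho\Sigma\mathbf X^\top L,\Sigma).$$
These are exactly the marginal law of $L$ and the posterior law of $w$ in the linear model $w\sim N(0,I/n)$, $L=\rho\mathbf Xw+\zeta$.

Hence in both parts, up to total variation $o(1)$, the vector $\zeta:=L-\rho\mathbf Xw$ is standard Gaussian, and $w$, $\zeta$, $(X_i')$ and $(\xi_i)$ are mutually independent. With probability $1-o(1)$ we have $|w|\le1$, and in part 1 also $|w|\le\delta$.

**Step 3: form regression data.** Draw independent $T_i\sim N(0,1)$, and set
$$X_i=(T_i,X_i'),\qquad\Theta_i=\Psi_i+\frac{T_i+\langle w_0,X_i'\rangle}{\lambda},\qquad Y_i=\rho T_i+L_i+\mu\cos\Theta_i\quad(i\le n).$$
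Here $X_i$ and $\Theta_i$ are defined for all $i\le n+n'$. Write $\tilde v=(1,w)$ and $v=\tilde v/|\tilde v|$. Then $\Theta_i=\langle\tilde v,X_i\rangle/\lambda+\xi_i/n \bmod 2\pi$. Consider the single-index function
$$F(x)=\rho\langle\tilde v,x\rangle+\mu\cos(\langle\tilde v,x\rangle/\lambda).$$
Given $w$, $(X_i)$ and $(\xi_i)$, the responses are Gaussian with identity covariance, and their means differ from $F(X_i)$ by at most $|\xi_i|/n$. Replacing $Y_i$ by $F(X_i)+\zeta_i$ therefore costs at most $n^{-1/2}$ in total variation.

We check that $F$ is an admissible instance when $|w|\le1$. Let $g(t)=\mu\cos(|\tilde v|t/\lambda)$. Its derivatives up to order $k$ are bounded by $1/4$, and its Hölder seminorm is at most $2\mu(2/\lambda)^s=1/2$.

* In part 1 the link is $g$. The pilot $e_1$ satisfies $|e_1-v|\le|w|\le\delta$ with probability $1-o(1)$.
* For $\rho=1$ the link is $|\tilde v|t+g(t)$, and $\mu\le(d/n)^{s/2}$.
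* For $\mathcal F_n^s$, redefine $F$ by clipping its linear term to $[-1/4,1/4]$. This changes $F(x)$ only if $|\langle v,x\rangle|>\log n$, so with probability $1-o(1)$ no training response changes. The clipped trend has Hölder seminorm at most $1/2$, so the link lies in $\mathcal C^s$. Since $g$ is even, $\mathbb E[Gf(G)]=(1-o(1))\rho|\tilde v|\ge1/(10\log n)$.

**Step 4: test.** Run the algorithm on the training data, with the pilot $e_1$ in part 1. If training or evaluation exceeds its time bound, use the value $0$. Let $\bar F$ be the output clipped to $[-n,n]$. Answer "CLWE" if
$$W:=\frac1{n'}\sum_{i>n}\bar F(X_i)\cos\Theta_i\ge\mu/6.$$

Under the uniform hypothesis, the phases $\Theta_i$ with $i>n$ are independent, uniform, and independent of $\bar F$ and all the $X_i$. So $W$ has mean $0$ and variance at most $n^2/n'\le\mu^2/n$. The test answers "CLWE" with probability $o(1)$.

Under the CLWE hypothesis, $\|\hat F-F\|\le\mu/20$ with probability at least $2/3-o(1)$. Clipping $F$ at $\pm n$ changes it by a superpolynomially small amount in $L^2$, so $\|\bar F-F\|\le\mu/10$. The trend is odd in $x$, so for a test point
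$$\mathbb E[F(X)\cos\Theta\mid w]=e^{-1/(2n^2)}\mu\,\mathbb E\big[\cos^2(\langle\tilde v,X\rangle/\lambda)\mid w\big]\ge e^{-1/(2n^2)}\mu/2.$$
Given $w$ and such an $\bar F$, the statistic $W$ has mean at least $\mu/3$ and variance at most $\mu^2/n$. The test answers "CLWE" with probability at least $2/3-o(1)$. This contradicts the assumption. ∎

## 7. Proof of Corollary 4

**Statistical lower bounds.** Two classical bounds hold for all estimators on both classes.

The first is $r_n$, which holds even when $v$ is known. It follows from the usual construction with Hölder bumps on $[0,1]$ [14], added to the link $\frac14\sin t$.

For the second, take $f=\frac14\sin$. Then
$$\|F_v-F_{v'}\|^2=\frac{\sinh1-\sinh\langle v,v'\rangle}{8e}\asymp|v-v'|^2.$$
A spherical cap of radius $t$ contains $2^{\Omega(d)}$ points at mutual distance $\asymp t$. The corresponding Kullback–Leibler divergences are $O(nt^2)$. Fano's inequality gives the lower bound $\min(\delta^2,d/n)$ with a pilot, and $d/n$ without one.

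Together with Theorem 3, these bounds show that none of the stated exponents can be exceeded.

**Upper bounds.** Part 1 follows from Theorem 1 for $s\le1$ and from Theorem 2 for $s>1$.

In part 2, $\mathbb E[YX]=\mathbb E[Gf(G)]\,v$ and $\mathbb E|YX|^2\le2d$. The normalized average of $Y_iX_i$ over half the sample is therefore a pilot with $\delta^2\lesssim d\log^2n/n$, with probability $0.9$. Apply the first bound of Theorem 1 to the other half.

With unlimited computation, form the plug-in candidates for every direction in an $n^{-1/\min(s,1)}$-net of the sphere. The logarithm of their number is $O(d\log n)$, so Lemma 6 gives error $O(r_n+d\log n/n)$, as in [6, 7]. ∎
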